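\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=2.2em}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Prob}{Continuation Problem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[Thm]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathcal N}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\std}{\mathrm{Std}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Zeta factorization and natural boundary]{Non-divisibility of coefficients of eigenforms:\\ the complete zeta factorization\\ and its natural boundary}
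\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $F(s)$ be the sum of $n^{-s}$ over those $n$ for which the $n$th coefficient of a cuspidal eigenform is not divisible by a given prime. Charlton, Medvedovsky and Moree wrote $F(s)$ as a product of rational powers of Dedekind $\zeta$-functions and a factor bounded in some half-plane $\Re(s)>1-\varepsilon$. We show that their result holds precisely for $\varepsilon<1/2$, and complete it to an exact product of Dedekind $\zeta$-functions, with explicit exponents, which continues $F$ to $\Re(s)>0$. Our main result is that the imaginary axis is a natural boundary, except in a degenerate case in characteristic $2$, where $F(s)$ is essentially $\zeta(2s)$. No hypothesis on zeros is assumed. We also remove the Riemann hypothesis from the evaluation of the Euler-Kronecker constant for $X_0(11)$ modulo $2$.
\end{abstract}

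\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $f(z)=\sum_{n\ge1}a_ne^{2\pi inz}$ be a normalized cuspidal eigenform of weight $k\ge1$ and level $N$, and let $\lambda$ be a prime of its coefficient field, lying over the rational prime $\ell$. The set
$$S=S_{f,\lambda}:=\{n\ge1: a_n\not\equiv0 \pmod\lambda\}$$
has a multiplicative indicator function, so its \emph{generating series} is an Euler product:
$$F(s)=F_S(s):=\sum_{n\in S}\frac1{n^s}=\prod_pF_p(s),\qquad \Re(s)>1.$$
The letters $p$ and $q$ always denote primes. The primes in $S$ have a density $\delta_S$, which is positive if $\ell$ is odd. When $\delta_S>0$, the number of elements of $S$ up to $x$ has an asymptotic expansion in powers of $\log x$ (Serre \cite{serre}). Its second term is governed by the \emph{Euler-Kronecker constant}
$$\gamma_S:=\lim_{s\to1^+}\Big(\frac{F'}{F}(s)+\frac{\delta_S}{s-1}\Big).$$
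Moree \cite{Moree} and Ciolan, Languasco and Moree \cite{CLM} computed $\gamma_S$ for the classical congruences of Ramanujan's $\tau$-function and its relatives. Charlton, Medvedovsky and Moree treated further examples, two of them non-abelian, and found the following general structure.

\begin{Thm*}[Charlton, Medvedovsky, Moree {\cite[Theorems 1.2 and 7.1]{CMM}}]
There are number fields $K_j$, rational numbers $e_j$ and some $\varepsilon>0$ such that
\begin{equation}\label{CMM}
F_S(s)=H(s)\prod_{j=1}^m\zeta_{K_j}(s)^{e_j},
\end{equation}
with $H$ holomorphic, bounded and without zeros in $\Re(s)>1-\varepsilon$.
\end{Thm*}

This leaves the nature of $H$ open.

\begin{Prob}
How large can $\varepsilon$ be? Is $H$ itself made of Dedekind $\zeta$-functions? What is the maximal domain to which $F_S$ can be continued?
\end{Prob}

We answer these questions for every $f$ and $\lambda$. Let $L$ be the field cut out by the projective Galois representation attached to $f$ modulo $\lambda$, and put $G=\Gal(L/\QQ)$. Let $\nu(g)$ be the order of $g\in G$ if $g\ne1$, and let $\nu(1)=\ell$. Writing $[\,\cdot\,]$ for the truth value of a statement, set
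\begin{equation}\label{bmod}
b_m(g)=1+\nu(g)\,[\,\nu(g)\mid m\,]-(\nu(g)-1)\,[\,(\nu(g)-1)\mid m\,].
\end{equation}
For $n\ge1$ and a cyclic subgroup $C$ of $G$, define
\begin{equation}\label{exponents}
e_{n,C}=\frac{|C|}{n\,|G|}\sum_{\langle g\rangle\supseteq C}\mu\Big(\frac{|\langle g\rangle|}{|C|}\Big)\sum_{d\mid n}\mu(d)\,b_{n/d}(g^d),
\end{equation}
where the outer sum runs over the cyclic subgroups containing $C$. Finally, $\zeta_K^*$ denotes $\zeta_K$ without its Euler factors at the primes dividing $N\ell$.

Fractional powers create branch points, so we state the continuation for the single-valued function $F'/F$. We call the imaginary axis a \emph{natural boundary} of a meromorphic function on $\Re(s)>0$ if the function does not extend meromorphically to any disc centered on that axis.

\begin{Thm}\label{main}
Let $f$ and $\lambda$ be as above.
\begin{enumerate}
\item For $\Re(s)>1$ we have
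\begin{equation}\label{product}
F_S(s)=\prod_{p\mid N\ell}F_p(s)\ \prod_{n\ge1}\ \prod_{C\subseteq G\ \mathrm{cyclic}}\zeta^*_{L^C}(ns)^{e_{n,C}}.
\end{equation}
Here $e_{n,C}=O(1/n)$, and $e_{n,C}=0$ unless every prime factor of $n$ divides $|G|\prod_{g}\nu(g)(\nu(g)-1)$. For $m\ge1$ and $\eta>0$, the product over $n\ge m$ has a bounded holomorphic logarithm in $\Re(s)>1/m+\eta$. In particular, $F_S'/F_S$ continues meromorphically to $\Re(s)>0$.
\item If $\delta_S>0$, and so whenever $\ell$ is odd, then the imaginary axis is a natural boundary of $F_S'/F_S$. Hence no branch of any nonzero power of $F_S$ continues across any point of it.
\item If $\delta_S=0$, then $\ell=2$ and $F_S(s)=\zeta^*(2s)\prod_{p\mid 2N}F_p(s)$ is meromorphic on $\CC$.
\end{enumerate}
\end{Thm}

For example, $\sum_{\ell\nmid\tau(n)}n^{-s}$ has the imaginary axis as natural boundary for every odd prime $\ell$. The same holds for the three examples of \cite[Theorem 1.1]{CMM}. The factor $n=1$ of \eqref{product} gives the explicit and optimal form of \eqref{CMM}.

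\begin{Thm}\label{optimal}
With $\iota$ running over the elements of order $2$ in $G$, we have
\begin{equation}\label{first}
F_S(s)=H(s)\,\zeta(s)\,\zeta_L(s)^{-[\ell=2]/|G|}\prod_{\iota}\bigg(\frac{\zeta_L(s)}{\zeta_{L^{\langle\iota\rangle}}(s)^2}\bigg)^{1/|G|},
\end{equation}
where $H$ is holomorphic and without zeros in $\Re(s)>1/2$, and $H$ and $1/H$ are bounded in $\Re(s)>1-\varepsilon$ for every $\varepsilon<1/2$. No factorization \eqref{CMM} holds with $\varepsilon=1/2$.
\end{Thm}

The values of $\gamma_S$ for the two non-abelian examples in \cite[Theorem 1.1]{CMM} are conditional on the Generalized Riemann Hypothesis (GRH).\footnote{A proof of this hypothesis is claimed in the recent preprint \cite{ERH}. Nothing here depends on it.} For the first of them we replace four conditional decimals by six unconditional ones. We have not recomputed the second.

\begin{Thm}\label{numerical}
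For $f=\eta(z)^2\eta(11z)^2$ and $\ell=2$ we have $\gamma_S=-0.140253\ldots$, unconditionally.
\end{Thm}

The continuation of Euler products by infinite products of $\zeta$-functions goes back to Estermann \cite{Estermann} and Dahlquist \cite{Dahlquist}. Kurokawa \cite{Kurokawa86} and Moroz \cite{Moroz} allowed the local factors to depend on Frobenius classes, using Artin $L$-functions; see Alberts \cite{Alberts} for an exposition. So the existence of a continuation to $\Re(s)>0$ follows from known methods. The point of Theorem \ref{main}(i) is that Dedekind $\zeta$-functions suffice at every order, with explicit and sparse exponents. For primes in arithmetic progressions, products of this kind were used by Shanks \cite{Shanks} and by Ettahri, Ramar\'e and Surel \cite{ERS}.

The main work lies in Theorem \ref{main}(ii). The natural boundaries of Estermann, Kurokawa and Moroz are produced by zeros of the local factors in $\Re(s)>0$. Our local factors have neither zeros nor poles there. The closest results known to us concern partial Euler products $\prod_{p\in\mathcal P}(1-p^{-s})^{-1}$. Kurokawa \cite{Kurokawa87} obtained the natural boundary when $\mathcal P$ is defined by a quadratic character. Hashimoto \cite{Hashimoto} extended his method under a condition on the distribution of zeros, which in the number field case he verified for products arising from abelian extensions of $\QQ$. In \eqref{product} the field $L$ is usually not even solvable, the exponents have both signs, and without GRH the singularities coming from different $n$ might cancel. We avoid having to exclude such cancellation, in three steps:
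\begin{itemize}
\item Divide each $\zeta_K(ns)$ by $\zeta_K(1+ns)$. Up to gamma factors the quotient is a Blaschke product, as is familiar from scattering theory \cite{LP}.
\item Show that the product of all these quotients continues across every boundary point near which its singularities do cancel.
\item Show that the product of the denominators continues across no boundary point, by estimating its local Fourier coefficients.
\end{itemize}

Section \ref{sec:prelim} collects the preliminaries. In Section \ref{sec:eigen} we deduce Theorems \ref{main} and \ref{optimal} from a general dichotomy for Euler products (Theorem \ref{general}). Section \ref{sec:example} works out an example and proves Theorem \ref{numerical}. The dichotomy is stated and proved in Section \ref{sec:general}, which depends only on Section \ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dedekind \texorpdfstring{$\zeta$}{zeta}-functions and their zeros}
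We use the following classical facts about a number field $K$ of signature $(r_1,r_2)$; see \cite[Chapter 5]{IK}. For a suitable $A_K>0$, the function
$$\xi_K(w)=w(w-1)A_K^w\,\Gamma(w/2)^{r_1}\Gamma(w)^{r_2}\zeta_K(w)$$
is entire of order $1$. Its zeros $\rho$, always counted with multiplicity, lie in $0<\Re(\rho)<1$ and are permuted by $\rho\mapsto1-\bar\rho$. There are $O(V\log V)$ of them with $|\rho|\le V$, for $V\ge2$, whence
\begin{equation}\label{zerosum}
\sum_\rho\frac1{n^2+|\rho|^2}\ll_K\frac{\log 2n}{n}\qquad(n\ge1).
\end{equation}
The classical zero-free region and Cauchy's estimate give, for any $\tau_0>0$,
\begin{equation}\label{oneline}
\Big|\frac{\zeta_K'}{\zeta_K}(1+i\tau)\Big|+\Big|\Big(\frac{\zeta_K'}{\zeta_K}\Big)'(1+i\tau)\Big|\ll_{K,\tau_0}\log^3(2+|\tau|)\qquad(|\tau|\ge\tau_0).
\end{equation}
The logarithmic derivative of the Blaschke factor $(w-a)/(w+\bar a)$ is
$$\kappa(w,a):=\frac1{w-a}-\frac1{w+\bar a}=\frac{2\Re(a)}{(w-a)(w+\bar a)}.$$

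\begin{Lem}\label{blaschke}
There is a holomorphic function $h_K$ on $\CC\setminus\RR$ such that, for non-real $w$ with $\Re(w)>0$ and $\zeta_K(w)\ne0$,
$$\frac{\zeta_K'}{\zeta_K}(w+1)-\frac{\zeta_K'}{\zeta_K}(w)=h_K(w)-\sum_\rho\kappa(w,\rho).$$
Moreover $h_K(ns)\ll1/n$, uniformly for $n\ge1$ and $s$ in a compact subset of $\CC\setminus\RR$.
\end{Lem}
\begin{proof}
By the Hadamard factorization,
$$\frac{\xi_K'}{\xi_K}(w)-\frac{\xi_K'}{\xi_K}(w+1)=\sum_\rho\kappa(w,\rho)+\sum_\rho\Big(\frac1{w+\bar\rho}-\frac1{w+1-\rho}\Big),$$
both sums being absolutely convergent. The substitution $\rho\mapsto1-\bar\rho$ changes the sign of the last sum, so that sum is zero. The identity follows with
$$h_K(w)=\frac2{w^2-1}-\frac{r_2}w+\frac{r_1}2\Big(\frac{\Gamma'}{\Gamma}\Big(\frac w2\Big)-\frac{\Gamma'}{\Gamma}\Big(\frac{w+1}2\Big)\Big),$$
and the bound follows from Stirling's formula.
\end{proof}

\subsection{Power-invariant class functions}
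Let $L/\QQ$ be any finite Galois extension, with group $G$. Call $\theta:G\to\QQ$ \emph{power-invariant} if $\theta(g)$ depends only on the conjugacy class of the subgroup $\langle g\rangle$. In that case $g\mapsto\theta(g^d)$ is power-invariant too. The relevance of such functions to \eqref{CMM} was observed in \cite[\S7]{CMM}.

From now on $C$ runs over all cyclic subgroups of $G$. Let
$$\pi_C(g)=\frac1{|C|}\,\#\{x\in G:x^{-1}gx\in C\}$$
be the permutation character of $G/C$. We need the well-known explicit form of Artin's induction theorem.

\begin{Lem}\label{artin}
If $\theta$ is power-invariant, then $\theta=\sum_Ce_C(\theta)\pi_C$, where
$$e_C(\theta)=\frac{|C|}{|G|}\sum_{\langle g\rangle\supseteq C}\mu\Big(\frac{|\langle g\rangle|}{|C|}\Big)\theta(g).$$
\end{Lem}
\begin{proof}
M\"obius inversion on the subgroups of a cyclic group gives $\sum_{C\ni h}e_C(\theta)/|C|=\theta(h)/|G|$ for each $h\in G$. Put $h=x^{-1}gx$ and sum over $x\in G$.
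\end{proof}

If $p$ is unramified in $L$, the Euler factor of $\zeta_{L^C}(s)$ at $p$ has logarithm
\begin{equation}\label{localzeta}
\sum_{v\ge1}\frac{\pi_C(\Frob_p^v)}{v\,p^{vs}}.
\end{equation}
For power-invariant $\theta$ we define a meromorphic function on $\CC$, and its Dirichlet coefficients in $\Re(s)>1$, by
$$D(s,\theta):=-\sum_Ce_C(\theta)\frac{\zeta_{L^C}'}{\zeta_{L^C}}(s)=\sum_{y\ge2}\frac{\Lambda_\theta(y)}{y^s}.$$
Then $\Lambda_\theta(p)=\theta(\Frob_p)\log p$ for unramified $p$. For all $y$ we have $\Lambda_\theta(y)\ll_\theta\Lambda(y)\le\log y$, with $\Lambda$ the von Mangoldt function. In particular,
\begin{equation}\label{trivial}
D(1+w,\theta)\ll_\theta1/\Re(w)\qquad(\Re(w)>0).
\end{equation}

\section{The generating series of an eigenform}\label{sec:eigen}

\subsection{The Galois representation and the Euler factors}
Let $\chi_f$ be the character of $f$. By Deligne and Serre \cite[Th\'eor\`eme 6.7]{DS} there is a continuous semisimple representation $\varrho:\Gal(\overline\QQ/\QQ)\to\mathrm{GL}_2(\overline\FF_\ell)$, unramified outside $N\ell$, such that $\varrho(\Frob_p)$ has trace $a_p$ and determinant $\chi_f(p)p^{k-1}$ modulo $\lambda$ for $p\nmid N\ell$. Complex conjugation has determinant $-1$. The group $G=\Gal(L/\QQ)$ is the image of $\varrho$ in $\mathrm{PGL}_2(\overline\FF_\ell)$.

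The next computation is made for particular forms in \cite{CMM}.

\begin{Lem}\label{local}
Let $p\nmid N\ell$, $\nu=\nu(\Frob_p)$ and $x=p^{-s}$. Then
\begin{equation}\label{localfactor}
F_p(s)=\frac{1-x^{\nu-1}}{(1-x)(1-x^\nu)}.
\end{equation}
If $p\mid N\ell$, then $F_p(s)$ is $1$, or $(1-x)^{-1}$, or of the form \eqref{localfactor} for some $\nu\ge2$.
\end{Lem}
\begin{proof}
Let $\alpha,\beta$ be the eigenvalues of $\varrho(\Frob_p)$. The Hecke recurrence gives $a_{p^j}\equiv\sum_{i=0}^j\alpha^i\beta^{j-i}$. If $\alpha\ne\beta$, this vanishes exactly when $j+1$ is divisible by the order of $\alpha/\beta$, which is the order of $\Frob_p$ in $G$. If $\alpha=\beta$, it vanishes exactly when $\ell\mid j+1$, and $\Frob_p$ has order $1$ or $\ell$ in $G$. In both cases $p^j\notin S$ if and only if $\nu\mid j+1$. So $F_p=(1-x)^{-1}-x^{\nu-1}(1-x^\nu)^{-1}$, which is \eqref{localfactor}.

For $p\mid N\ell$ we have $a_{p^j}\equiv a_p^j$, unless $k=1$ and $p=\ell\nmid N$. In that case the argument above applies to the roots of $X^2-a_pX+\chi_f(p)$.
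\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{local}, $\prod_{p\nmid N\ell}F_p(s)$ is the product $Z(s)$ of Theorem \ref{general} for the power-invariant functions
$$c_j(g)=[\,j=1\,]+[\,j=\nu(g)\,]-[\,j=\nu(g)-1\,].$$
The functions $b_m$ of \eqref{theta} are then those of \eqref{bmod}, and $e_C(\theta_n)/n=e_{n,C}$. So part (i) follows from Theorem \ref{general}(i).

If $\nu(g)=2$, then $c_j(g)=[\,j=2\,]$. By Chebotarev's theorem, $\delta_S$ is the proportion of $g\in G$ with $\nu(g)\ne2$. Hence $\delta_S=0$ forces $\ell=\nu(1)=2$ and $Z(s)=\zeta^*(2s)$. This proves (iii).

For (ii), by Theorem \ref{general}(ii) and (iii) it suffices to find $q$, $m$ and $g$ violating \eqref{criterion}.

Suppose that $\ell$ is odd. Take $q=2$, $m=\ell$, and let $g$ be complex conjugation. Its eigenvalues are $1$ and $-1$, so $g$ has order $2$ in $G$. The left side of \eqref{criterion} is $0$, and the right side is $c_\ell(1)=1$.

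Suppose that $\ell=2$ and $\delta_S>0$. An element with $\nu\ne2$ has distinct eigenvalues, and so has odd order greater than $1$. Thus $G$ contains an element $g$ of odd prime order $q$. With $m=1$, the left side of \eqref{criterion} is $1+q$, and the right side is $0$.\qed

\begin{rk}
If $\delta_S>0$, logarithmic differentiation of \eqref{product} expresses $\gamma_S$ without infinite sums over primes:
$$\gamma_S=\sum_{p\mid N\ell}\frac{F_p'}{F_p}(1)+\sum_Ce_{1,C}\,\gamma^*_{L^C}+\sum_{n\ge2}\sum_Cn\,e_{n,C}\frac{(\zeta^*_{L^C})'}{\zeta^*_{L^C}}(n).$$
Here $\gamma_K^*$ is the constant term of $(\zeta_K^*)'/\zeta_K^*$ at $s=1$. The $n$th term of the series is $O(2^{-n})$.
\end{rk}

\subsection{Proof of Theorem \ref{optimal}}
We have $\theta_1(g)=b_1(g)=1-[\,\nu(g)=2\,]$. The function $\pi_{\{1\}}/|G|$ is the indicator of the identity. Also $(2\pi_{\langle\iota\rangle}-\pi_{\{1\}})(g)$ counts the $x$ with $x^{-1}gx=\iota$. Therefore
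$$\theta_1=1-\frac{[\ell=2]}{|G|}\,\pi_{\{1\}}-\frac1{|G|}\sum_\iota\big(2\pi_{\langle\iota\rangle}-\pi_{\{1\}}\big).$$
By \eqref{localzeta}, the product of $\zeta$-functions in \eqref{first} agrees with the factor $n=1$ of \eqref{product} at all $p\nmid N\ell$. Expanding the other factors, we see that $\log H$ is holomorphic in $\Re(s)>1/2$, and that uniformly in this half-plane
\begin{equation}\label{logH}
\log H(s)=\frac12\sum_{p\nmid N\ell}\frac{\theta_2(\Frob_p)}{p^{2s}}+O(1).
\end{equation}
This gives the first assertion.

For the second, let $u$ be a nonzero real class function on the Galois group of a finite Galois extension of $\QQ$. By the theorems of Kronecker and Chebotarev, summing over all but finitely many primes,
\begin{equation}\label{kronecker}
\sup_{t\in\RR}\ \Re\sum_p\frac{u(\Frob_p)}{p^{\sigma+it}}=\sum_p\frac{|u(\Frob_p)|}{p^\sigma}\longrightarrow\infty\qquad(\sigma\to1^+).
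\end{equation}
Suppose that \eqref{CMM} holds with a factor $\widetilde H$ that is bounded in $\Re(s)>1/2$. Work in a Galois extension containing $L$ and all $K_j$, and let $\pi_j$ be the permutation character attached to $K_j$. For $\Re(s)>1$ we have $\log\widetilde H(s)=\sum_pu(\Frob_p)p^{-s}+O(1)$, with $u=\theta_1-\sum_je_j\pi_j$. So $u=0$ by \eqref{kronecker}. Hence $\widetilde H$ and $H$ differ in at most finitely many Euler factors, and $\widetilde H$ satisfies \eqref{logH} too. A second application of \eqref{kronecker} gives $\theta_2=0$.

However, there is a $g$ with $\nu(g)=2$: the identity if $\ell=2$, and complex conjugation otherwise. For this element $\theta_2(g)=b_2(g)-b_1(g^2)\ge2-1$, a contradiction.\qed

\section{Odd Fourier coefficients for \texorpdfstring{$X_0(11)$}{X0(11)}}\label{sec:example}
Let $f=\eta(z)^2\eta(11z)^2$ and $\ell=2$. As described in \cite[\S5]{CMM}, here $G\simeq\mathfrak S_3$, and $L$ is a cubic extension of $K=\QQ(\sqrt{-11})$, of absolute discriminant $-11\cdot44^2$.

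\subsection{The complete factorization}
We have $\nu=3$ on the $3$-cycles and $\nu=2$ elsewhere. Put $Q(s)=\zeta_K^*(s)^{1/2}\zeta_L^*(s)^{-1/6}$. Its Euler factor at $p\nmid 22$ is $(1-x)^{-1}(1-x^3)^{1/3}$, with $x=p^{-s}$, if $\Frob_p$ is a $3$-cycle, and is $1$ otherwise. After collecting terms, \eqref{product} becomes
$$F(s)=\frac{\zeta^*(2s)}{1-11^{-s}}\;Q(s)\prod_{j\ge1}Q(3^js)^{4/3^j}\prod_{j\ge0}Q(2\cdot3^js)^{-2/3^j},$$
as one can also check by telescoping the Euler factors.

\subsection{Proof of Theorem \ref{numerical}}
Let $L(\std,s)=\sum u_nn^{-s}$ be the Artin $L$-function of the two-dimensional irreducible representation of $G$, so that $\zeta_L(s)=\zeta_K(s)L(\std,s)^2$. Let $\gamma_K$ be the constant term of $\zeta_K'/\zeta_K$ at $s=1$. The formula for $\gamma_S$ in \cite[\S5.5]{CMM} can be written as
\begin{equation}\label{gammaS}
\gamma_S=\frac89\log2-\frac{\log11}{12}+\frac{\gamma_K}3+2\frac{\zeta'}{\zeta}(2)+\Sigma-\frac13\frac{L'}{L}(\std,1),
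\end{equation}
where $\Sigma$ is an absolutely convergent sum over primes. We take from \cite[\S\S5.5--5.6]{CMM} the unconditional values
$$\gamma_K=0.492997360\ldots,\qquad 0.67043751<\Sigma<0.67043760,$$
and $L(\std,1)^2=\omega^2\,\mathrm{Reg}_L$, where $\omega=\pi/\sqrt{11}$ and $\mathrm{Reg}_L=0.3713413804\ldots$. GRH is used there only for the last term of \eqref{gammaS}. We evaluate that term with Hecke's integral representation.

The function $L(\std,s)$ is the Hecke $L$-function of a cubic character of $K$. It has conductor $44$, and its root number is $1$, as it is a quotient of two Dedekind $\zeta$-functions. So $\Xi(s)=\omega^{-s}\Gamma(s)L(\std,s)$ is entire, satisfies $\Xi(s)=\Xi(1-s)$, and
$$\Xi(s)=\sum_{n\ge1}u_n\int_1^\infty e^{-\omega ny}(y^{s-1}+y^{-s})\,dy.$$
We have $\Xi(1)=\sqrt{\mathrm{Reg}_L}=0.609377863\ldots$ and $\Xi'(1)=\sum_nu_n\Phi(\omega n)$, where
$$0<\Phi(x):=\int_1^\infty e^{-xy}\Big(1-\frac1y\Big)\log y\,dy<\int_1^\infty e^{-xy}(y-1)^2\,dy=\frac{2e^{-x}}{x^3}.$$
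Partial integration gives $\Phi(x)=I_0(x)/x-I_1(x)$ with $I_j(x)=\int_1^\infty e^{-xy}(\log y)^j\,dy/y$. Expanding the incomplete gamma function at $0$ yields, with $\gamma$ Euler's constant,
$$I_0(x)=-\gamma-\log x-\sum_{v\ge1}\frac{(-x)^v}{v\cdot v!},\qquad I_1(x)=\frac{(\gamma+\log x)^2}2+\frac{\pi^2}{12}+\sum_{v\ge1}\frac{(-x)^v}{v^2\cdot v!}.$$
At most thirty terms of these alternating series give the following values, to within $10^{-9}$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|r|c|c|c}
$n$&$u_n$&$I_0(\omega n)$&$I_1(\omega n)$&$\Phi(\omega n)$\\ \hline
$1$&$1$&$0.239870102$&$0.110288174$&$0.142946161$\\
$3$&$-1$&$0.015975237$&$0.003663600$&$0.001958163$\\
$5$&$-1$&$0.001566843$&$0.000245728$&$0.000085100$
\end{tabular}
\end{center}
By the Euler factors in \cite[\S5.3]{CMM}, the only other nonzero $u_n$ with $n<15$ is $u_{11}=1$, and $|u_n|\le n$ for all $n$. So the omitted terms contribute less than $5.3\cdot10^{-8}+1.2\cdot10^{-8}$ in absolute value, and $|\Xi'(1)-0.140902898|<7\cdot10^{-8}$. As $\gamma+\log\omega=0.522997914\ldots$, we find
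$$\frac{L'}{L}(\std,1)=\frac{\Xi'(1)}{\Xi(1)}+\gamma+\log\omega=0.7542221\pm1.3\cdot10^{-7}.$$
With $\zeta'/\zeta(2)=-0.569960993\ldots$, formula \eqref{gammaS} gives $-0.14025323<\gamma_S<-0.14025302$.\qed

\section{General theorem}\label{sec:general}
Let $L/\QQ$ be a finite Galois extension with group $G$, and let $T$ be a finite set of primes containing the ramified ones. In this section $\zeta_K^*$ denotes $\zeta_K$ without its Euler factors over $T$. Let $c_1,c_2,\ldots$ be power-invariant functions on $G$, with $c_j=0$ for $j>J$. For $\Re(s)>1$ put
$$Z(s)=\prod_{p\notin T}\prod_{j\le J}(1-p^{-js})^{-c_j(\Frob_p)}.$$
Define the power-invariant functions
\begin{equation}\label{theta}
b_m(g)=\sum_{j\mid m}j\,c_j(g),\qquad \theta_n(g)=\sum_{d\mid n}\mu(d)\,b_{n/d}(g^d).
\end{equation}
Let $M$ be the product of the primes dividing $|G|$ or some $j$ with $c_j\ne0$, and let $r$ be their number. Let $\NN$ be the set of positive integers composed of these primes. Then
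\begin{equation}\label{sparse}
\#\{n\in\NN:n\le x\}\ll\log^rx\quad(x\ge2),\qquad\sum_{n\in\NN}\frac{\log2n}n<\infty.
\end{equation}
Implied constants may depend on $L$, $T$ and the $c_j$.

\begin{Thm}\label{general}\leavevmode
\begin{enumerate}
\item We have $\theta_n=0$ for $n\notin\NN$, only finitely many different functions occur among the $\theta_n$, and
\begin{equation}\label{Zproduct}
Z(s)=\prod_{n\in\NN}\prod_C\zeta^*_{L^C}(ns)^{e_C(\theta_n)/n}.
\end{equation}
For $m\ge1$ and $\eta>0$, the product over $n\ge m$ has a bounded holomorphic logarithm in $\Re(s)>1/m+\eta$. Thus $Z'/Z$ is meromorphic in $\Re(s)>0$.
\item We have $\theta_n=0$ for all large $n$ if and only if
\begin{equation}\label{criterion}
\sum_{i\ge0}q^ic_{q^im}(g)=\sum_{i\ge0}q^ic_{q^im}(g^q)
\end{equation}
for all primes $q$, all $m\ge1$ prime to $q$, and all $g\in G$. In this case $Z'/Z$ is meromorphic on $\CC$.
\item In every other case the imaginary axis is a natural boundary of $Z'/Z$.
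\end{enumerate}
\end{Thm}

For $J=1$, condition \eqref{criterion} says that $c_1(g)=c_1(g^q)$ for all $q$ and $g$, that is, that $c_1$ is constant. So we obtain a non-abelian version of the results of Kurokawa and Hashimoto.

\begin{Cor}
Let $\mathcal A$ be a nonempty proper subset of $G$ with power-invariant indicator function. Then the logarithmic derivative of $\prod_{p\notin T,\,\Frob_p\in\mathcal A}(1-p^{-s})^{-1}$ has the imaginary axis as natural boundary. This applies, for example, to the primes that split completely in a number field other than $\QQ$.
\end{Cor}

\begin{proof}[Proof of Theorem \ref{general}]
(i) Let $q\mid n$ and $q\nmid M$. For $d\mid n$ prime to $q$ we have $b_{n/d}=b_{n/(dq)}$ and $\langle g^d\rangle=\langle g^{dq}\rangle$. So the terms $d$ and $dq$ in \eqref{theta} cancel, and $\theta_n=0$. For $n\in\NN$, the sum defining $\theta_n$ has at most $2^r$ nonzero terms, each from a fixed finite set of functions. This proves the first two claims.

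Next, putting $u=n/d$,
\begin{equation}\label{inversion}
\sum_{n\mid m}\theta_n(g^{m/n})=\sum_{u\mid m}b_u(g^{m/u})\sum_{d\mid m/u}\mu(d)=b_m(g).
\end{equation}
Let $p\notin T$ and $g=\Frob_p$. By Lemma \ref{artin}, \eqref{localzeta} and \eqref{inversion}, the Euler factor at $p$ of the right side of \eqref{Zproduct} has logarithm
$$\sum_{n,v\ge1}\frac{\theta_n(g^v)}{nv\,p^{nvs}}=\sum_{m\ge1}\frac{b_m(g)}{m\,p^{ms}}=-\sum_jc_j(g)\log(1-p^{-js}).$$
All sums converge absolutely for $\Re(s)>1$, so \eqref{Zproduct} holds. The remaining claims follow from the bound $\log\zeta^*_{L^C}(w)\ll_\eta2^{-\Re(w)}$ for $\Re(w)\ge1+\eta$.

\smallskip
(ii) Fix $q$, and let $q\nmid m$. If $q^a\ge J$, then
$$b_{q^am}=\sum_{u\mid m}u\sum_{i\ge0}q^ic_{q^iu}=:B_m$$
does not depend on $a$. By M\"obius inversion, \eqref{criterion} holds for all $m$ and $g$ if and only if $B_m(g)=B_m(g^q)$ for all $m$ and $g$. In that case, for $q^{a-1}\ge J$,
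$$\theta_{q^am}(g)=\sum_{d\mid m}\mu(d)\big(B_{m/d}(g^d)-B_{m/d}(g^{dq})\big)=0.$$
If this holds for every $q\mid M$, then only finitely many $n\in\NN$ have $\theta_n\ne0$.

Conversely, let $\theta_n=0$ for $n>n_0$. For large $a$, \eqref{inversion} writes $B_m(g)$ as the sum of $\theta_n(g^{q^am/n})$ over the divisors $n\le n_0$ of $q^am$. Each $g^{q^am/n}$ then has order prime to $q$, so the sum does not change when $g$ is replaced by $g^q$.

\smallskip
(iii) Assume that $\theta_n\ne0$ for infinitely many $n$. For $\Re(s)>0$ put
$$D(s)=\sum_{n\in\NN}D(ns,\theta_n),\qquad R(s)=\sum_{n\in\NN}D(1+ns,\theta_n),$$
and, for $p\in T$,
$$E_p(s)=\sum_{n\in\NN}\sum_Ce_C(\theta_n)\sum_{\pp\mid p\text{ in }L^C}\frac{\log \mathrm N\pp}{\mathrm N\pp^{ns}-1}.$$
In this half-plane $D$ is meromorphic, while $R$ and the $E_p$ are holomorphic. By \eqref{Zproduct},
\begin{equation}\label{ZD}
-\frac{Z'}{Z}=D-\sum_{p\in T}E_p.
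\end{equation}
Call an open disc \emph{admissible} if it is centered on the imaginary axis and its closure does not meet $\RR$.

Suppose that the imaginary axis is not a natural boundary of $Z'/Z$. Poles are isolated, so $Z'/Z$ extends holomorphically to some admissible disc $U$. By \eqref{ZD}, $D$ has no pole in the right half of $U$. By Proposition \ref{reflection} below, $D-R$ extends holomorphically to $U$. Hence so does $R-\sum_{p\in T}E_p$. By Lemma \ref{badprimes}, each $E_p$ is then meromorphic on $\CC$. It follows that $R$ extends holomorphically to a smaller admissible disc. This contradicts Proposition \ref{rough}.
\end{proof}

It remains to prove the three results just quoted. Since the $\theta_n$ lie in a finite set, all estimates for $e_C(\theta_n)$, $\Lambda_{\theta_n}$ and $D(\,\cdot\,,\theta_n)$ are uniform in $n$.

\subsection{A reflection principle}

\begin{Prop}\label{reflection}
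Let $U$ be an admissible disc. If $D$ has no pole in the right half of $U$, then $D-R$ extends holomorphically to $U$.
\end{Prop}
\begin{proof}
Consider the triples $(n,C,\rho)$ with $n\in\NN$ and $\rho$ a zero of $\xi_{L^C}$. Only finitely many of them have $\rho/n$ in a given compact subset of $\Re(s)>0$. By \eqref{zerosum} and \eqref{sparse} they satisfy the weighted Blaschke condition
\begin{equation}\label{condition}
\sum_{n,C,\rho}\frac{|e_C(\theta_n)|}{n}\cdot\frac{\Re(\rho/n)}{1+|\rho/n|^2}\ll\sum_{n,C,\rho}\frac1{n^2+|\rho|^2}\ll\sum_{n\in\NN}\frac{\log2n}n<\infty.
\end{equation}
Let $s$ lie in the right half of $U$ and differ from all $\rho/n$. Since $\kappa(ns,\rho)=\kappa(s,\rho/n)/n$, Lemma \ref{blaschke} gives
$$D(s)-R(s)=\sum_{n,C}e_C(\theta_n)\,h_{L^C}(ns)-\sum_{n,C,\rho}\frac{e_C(\theta_n)}n\,\kappa(s,\rho/n).$$
The first series converges uniformly on $U$, as its terms are $O(1/n)$ and $n\in\NN$. The second converges absolutely by \eqref{condition}. We may therefore group its terms by the value $a=\rho/n$, and write it as
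\begin{equation}\label{grouped}
\sum_aw(a)\,\kappa(s,a),\qquad w(a)=\sum_{n,C}\frac{e_C(\theta_n)}n\ord_{na}\xi_{L^C}.
\end{equation}
For non-real $a$, the residue of $D$ at $a$ is $-w(a)$. So $w(a)=0$ for $a\in U$. For the other $a$, neither $a$ nor $-\bar a$ lies in $U$, because $U$ is symmetric about the imaginary axis. For these $a$, and $s$ in a compact subset of $U$, we thus have $\kappa(s,a)\ll\Re(a)/(1+|a|^2)$. By \eqref{condition}, the series \eqref{grouped}, with its zero terms omitted, converges locally uniformly on all of $U$.
\end{proof}

\subsection{The omitted Euler factors}
Each $E_p$ is an infinite sum and may have a natural boundary of its own. The next lemma shows that it cannot cancel that of $R$.

\begin{Lem}\label{badprimes}
If $R-\sum_{p\in T}E_p$ extends holomorphically to an admissible disc $U$, then each $E_p$ is a rational function of $p^{-s}$.
\end{Lem}
\begin{proof}
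Let $t\ne0$ be real. By \eqref{trivial} we have $\sigma D(1+n(\sigma+it),\theta_n)\ll1/n$ for $\sigma>0$. For fixed $n$ this quantity tends to $0$ as $\sigma\to0^+$, since Dedekind $\zeta$-functions have no zero or pole at $1+int$. By dominated convergence, $\sigma R(\sigma+it)\to0$.

Residue degrees in $L^C$ divide $|G|$, so we can write
$$E_p(s)=\sum_{j\ge1}u_{p,j}\frac{j\log p}{p^{js}-1},\qquad u_{p,j}\ll\frac1j,\qquad u_{p,j}=0\ \text{ for }j\notin\NN.$$
As $|p^{j(\sigma+it)}-1|\ge j\sigma\log p$, dominated convergence gives
$$\lim_{\sigma\to0^+}\sigma E_p(\sigma+it)=\sum_{j:\ p^{ijt}=1}u_{p,j}.$$
By hypothesis, the sum of these limits over $p\in T$ is zero whenever $it\in U$.

Fix $p\in T$. For every large $d\in\NN$ there is an integer $a\equiv1\pmod M$ such that $t=2\pi a/(d\log p)$ has $it\in U$. Then $p^{ijt}=1$ if and only if $d\mid j$. For a prime $q\ne p$ we never have $q^{ijt}=1$, because $\log q/\log p$ is irrational. Hence $V_d:=\sum_{j:\,d\mid j}u_{p,j}$ vanishes for all large $d\in\NN$. By inclusion and exclusion, $u_{p,j}=\sum_{d\mid M}\mu(d)V_{jd}=0$ for all large $j\in\NN$.
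\end{proof}

\subsection{The shifted series}

\begin{Prop}\label{rough}
If $\theta_n\ne0$ for infinitely many $n$, then $R$ does not extend holomorphically to any admissible disc.
\end{Prop}
\begin{proof}
Suppose that $R$ extends to the admissible disc $U$. Fix a smooth function $\psi$, compactly supported in $\{t\in\RR:it\in U\}$, with $\int\psi=1$. Its Fourier transform $\widehat\psi(u)=\int\psi(t)e^{-iut}dt$ satisfies $\widehat\psi(0)=1$ and $\widehat\psi(u)\ll(1+|u|)^{-3}$. By partial integration,
\begin{equation}\label{decay}
A(X):=\int R(it)\,\psi(t)\,e^{iXt}\,dt\ll\frac1X\qquad(X\ge3).
\end{equation}
We will find arbitrarily large $X$ for which this fails.

\smallskip
\emph{Step 1: expansion.} Replace $it$ by $\sigma+it$, insert the Dirichlet series, and let $\sigma\to0^+$. This gives $A(X)=\sum_{n\in\NN}A_n(X)$, where
\begin{equation}\label{An}
A_n(X)=\sum_{y\ge2}\frac{\Lambda_{\theta_n}(y)}y\,\widehat\psi(n\log y-X)=\int D(1+int,\theta_n)\,\psi(t)\,e^{iXt}\,dt.
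\end{equation}
The passage to the limit is justified because $\widehat\psi(n\log y-X)\ll_X(n\log y)^{-3}$, so that the double series converges absolutely.

\smallskip
\emph{Step 2: truncation.} Let $3\le Y\le X$. For $n\le X^{2/3}$, one partial integration in \eqref{An} together with \eqref{oneline} gives
$$A_n(X)\ll nX^{-1}\log^3X\le X^{-1/3}\log^3X.$$
For $n>4X$ we have $n\log y-X\ge\frac12n\log y$, so $A_n(X)\ll n^{-3}$.

For $X^{2/3}<n\le4X$ we bound the terms with $y>Y$. For an integer $h\ge0$, comparison with an integral shows that the sum of $(\log y)/y$ over the integers $y>Y$ with $h\le n\log y<h+1$ is at most $(\log Y)/Y+(h+1)/n^2$. So the terms with $y>Y$ contribute to $A_n(X)$
$$\ll\sum_{h\ge0}\frac1{(1+|h-X|)^3}\Big(\frac{\log Y}Y+\frac{h+1}{n^2}\Big)\ll\frac{\log Y}Y+\frac X{n^2}\le\frac{\log Y}Y+X^{-1/3}.$$
Summing over $n$ with the help of \eqref{sparse}, we obtain
\begin{equation}\label{truncated}
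A(X)=\sum_{\substack{n\in\NN\\X^{2/3}<n\le4X}}\ \sum_{2\le y\le Y}\frac{\Lambda_{\theta_n}(y)}y\,\widehat\psi(n\log y-X)+O\big((X^{-1/3}+Y^{-1})\log^{r+3}X\big).
\end{equation}

\smallskip
\emph{Step 3: an isolated frequency.} Take a large $m\in\NN$ with $\theta_m\ne0$, and put $P=m^{1/10}$ and $Y=P^{4/3}$. Call a prime $p\in(P,2P]$ \emph{bad} if
$$|n\log y-m\log p|\le P$$
for some $n\in\NN$ and some integer $y\ne p$ with $2\le y\le Y$. For large $m$ this inequality forces $2m/3\le n\le m^2$. With $\alpha=m/n\in(0,3/2]$, it gives $|\log y-\alpha\log p|\le2P^{-9}$, and hence $|y-p^\alpha|\le P^{-6}$. By Lemma \ref{lattice} below, each $n$ accounts for $O(P^{6/7})$ bad primes. By \eqref{sparse} there are $O(P^{6/7}\log^rP)$ bad primes in all.

By Chebotarev's theorem, there are $\gg P/\log P$ unramified primes $p\in(P,2P]$ with $\theta_m(\Frob_p)\ne0$. So we can choose such a prime that is not bad. Put $X=m\log p$.

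\smallskip
\emph{Step 4: conclusion.} The error term in \eqref{truncated} is $O(P^{-4/3}\log^{r+3}P)$. The terms with $y\ne p$ all have $|n\log y-X|>P$, and for fixed $y$ the numbers $n\log y$ are at least $\log2$ apart. So these terms contribute
$$\ll P^{-2}\sum_{y\le Y}\frac{\log y}y\ll P^{-2}\log^2P.$$
The terms with $y=p$ and $n\ne m$ contribute
$$\ll\frac{\log p}p\sum_{j\ge1}\frac1{(j\log p)^3}\ll\frac1{p\log^2p}.$$
The remaining term $(n,y)=(m,p)$ does occur in \eqref{truncated}, and therefore
$$A(X)=\frac{\log p}p\big(\theta_m(\Frob_p)+o(1)\big)\qquad(m\to\infty).$$
The nonzero values of the $\theta_n$ are bounded away from zero. Hence $|A(X)|\gg1/P\ge X^{-1/10}$, which contradicts \eqref{decay} for large $m$.
\end{proof}

\begin{rk}
The proof of Theorem \ref{general}(iii) does not show that the poles of $Z'/Z$ accumulate at every point of the imaginary axis. It shows that $Z'/Z$ is singular at each such point whether or not they do.
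\end{rk}

\subsection{A lattice point lemma}
The last ingredient is a variant of Jarn\'ik's convexity argument \cite{Jarnik}.

\begin{Lem}\label{lattice}
Let $0<\alpha\le3/2$ and $P\ge2$. The number of integers $x\in(P,2P]$ for which there is an integer $y\ge2$ with $y\ne x$ and $|y-x^\alpha|\le P^{-6}$ is $O(P^{6/7})$, with an absolute implied constant.
\end{Lem}
\begin{proof}
We may assume that $P$ is large and that there is at least one such $x$. From $x^\alpha\ge3/2$ we get $\alpha\gg1/\log P$. From $|x^\alpha-x|\ge1/2$ and the mean value theorem we get $|\alpha-1|\gg P^{-3/2}/\log P$. Thus $\varphi(z)=z^\alpha$ satisfies
$$P^{-4}\ll|\varphi''(z)|\ll P^{-1/2}\qquad(P\le z\le2P).$$
Suppose that $(x_i,y_i)$, $i=1,2,3$, are solutions with $x_1<x_2<x_3\le x_1+P^{1/7}$. Consider the integer
$$\Delta=(x_2-x_1)(y_3-y_1)-(x_3-x_1)(y_2-y_1).$$
By the mean value theorem for divided differences there is a $z\in[x_1,x_3]$ with
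$$\Delta=\tfrac12\varphi''(z)(x_2-x_1)(x_3-x_1)(x_3-x_2)+O(P^{1/7-6}).$$
The absolute value of the main term is $\gg P^{-4}$ and $\ll P^{3/7-1/2}$. So $0<|\Delta|<1$ for large $P$, which is impossible. Hence every interval of length $P^{1/7}$ contains at most two of the $x$.
\end{proof}

\end{document}
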